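\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{tb}[thm]{Table}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\JJ}{{\mathfrak J}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tn}{tn}

\begin{document}

\title{Hopf hypersurfaces in quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real hypersurface of a quaternionic K\"ahler manifold is called Hopf if its shape operator preserves its maximal quaternionic subbundle. We classify the Hopf hypersurfaces of all quaternionic K\"ahler symmetric spaces, classical and exceptional, of compact and of noncompact type. We also prove that a compact quaternionic K\"ahler manifold of negative scalar curvature is locally symmetric as soon as it contains a Hopf hypersurface, however small. Both results rest on a local structure theorem which holds in every quaternionic K\"ahler manifold with nonzero scalar curvature.
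\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about real hypersurfaces in manifolds with special holonomy concerns those whose shape is compatible with the ambient structure. In this article the ambient space $\bar M$ is a connected quaternionic K\"ahler manifold of dimension $4n\geq 8$ with nonzero scalar curvature. We scale the metric $g$ so that the scalar curvature is $16\eps n(n+2)$ with $\eps=\pm1$, and we denote the quaternionic structure by $\JJ$. Let $M$ be a smooth hypersurface with local unit normal field $N$, shape operator $A$ and second fundamental form $h$. Put $\HH N=\R N\oplus\JJ N$. Then $\Q=(\HH N)^\perp$ is the maximal quaternionic subbundle of $TM$, and its complement in $TM$ is $\Q^\perp=\JJ N$. We call $M$ a \emph{Hopf hypersurface} if $h(\Q,\Q^\perp)=0$, that is, if $A\Q\subset\Q$. We never assume that $M$ is complete.

These hypersurfaces have been studied in two families of symmetric spaces. Following work of Mart\'{\i}nez and P\'erez \cite{MP}, Berndt \cite{Be} classified them in $\HH P^n$, and also in $\HH H^n$ when the principal curvatures are constant. Berndt and Suh treated the complex two-plane Grassmannians \cite{BS1} and their noncompact duals \cite{BS2}, assuming in addition that $A$ preserves the maximal complex subbundle. In the noncompact case one possibility remained open, and they conjectured that it does not occur. Lee and Loo \cite{LL} later showed that the additional assumption is redundant. All these proofs use an explicit formula for the curvature tensor. We know of no earlier classification in the real Grassmannians or the exceptional spaces, and of none without the assumption of symmetry.

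We begin with three kinds of examples in simply connected symmetric spaces. The first are tubes around the following totally geodesic submanifolds $B$.

\begin{tb}\label{list}
The pairs $(\bar M,B)$ below, with their standard embeddings, and the dual pairs of noncompact type.
\smallskip
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\bar M$ & $B$\\
\hline
$\HH P^n$ & $\HH P^k\ (0\leq k<n)$,\quad $\C P^n$\\
$G_2(\C^{n+2})$ & $G_2(\C^{n+1})$,\quad $\C P^n$,\quad $\HH P^{n/2}$ {\rm ($n$ even)}\\
$G_4^+(\R^{n+4})$ & $G_4^+(\R^{n+3})$,\quad $G_3^+(\R^{n+3})$\\
$F_4/Sp_3Sp_1$ & $G_4^+(\R^9)$\\
$E_6/SU_6Sp_1$ & $F_4/Sp_3Sp_1$\\
\hline
\end{tabular}
\end{center}
\end{tb}

The other two kinds live in spaces of noncompact type. There we say that a unit vector $N$ is of \emph{real type} if $\HH N$ is tangent to a totally geodesic $\R H^4$, and of \emph{complex type} if $\HH N$ is tangent to a totally geodesic $\C H^2$. A horosphere with normal vectors of either type is Hopf.

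Horospheres of real type can often be deformed. Their centers form finitely many flag manifolds $\ZZ$ in the boundary at infinity, each with a natural invariant distribution $\DD$, defined in Section \ref{horo}. A submanifold of $\ZZ$, or a map into $\ZZ$, is \emph{horizontal} if it is tangent to $\DD$. The \emph{Gauss map} of a hypersurface sends $p$ to the endpoint at infinity of the geodesic ray with initial vector $N_p$. Every hypersurface with horizontal Gauss map is Hopf.

Our first main result says that there are no further examples.

\begin{thm}\label{symmetric}
A connected hypersurface $M$ in a simply connected quaternionic K\"ahler symmetric space $\bar M$ is Hopf if and only if one of the following holds:
\begin{itemize}
\item[(i)] $M$ is congruent to an open part of a tube around a submanifold $B$ in Table \ref{list};
\item[(ii)] $\bar M$ is of noncompact type and $M$ is an open part of a horosphere with normal vectors of complex type;
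\item[(iii)] $\bar M$ is of noncompact type, and $M$ has a unit normal field of real type whose Gauss map is horizontal.
\end{itemize}
Near each point of an open dense subset, a hypersurface as in {\rm (iii)} is the envelope of a family of horospheres whose centers form a horizontal submanifold of $\ZZ$. Conversely, the regular part of every such envelope satisfies {\rm (iii)}.
\end{thm}

Thus every Hopf hypersurface of a Wolf space is an open part of a homogeneous one, and the Wolf spaces of $G_2$, $E_7$ and $E_8$ contain none. For $SU_{2,n}/S(U_2U_n)$ the theorem gives two by-products. The exceptional case of \cite[Theorem 1.2]{BS2} does occur when $n\geq3$. Also, the tubes around $\C H^n$ have to be added to the list given there; they correspond to the second root $\beta=\tanh(r)$ of the equation $\beta^2-\alpha\beta+1=0$ in that proof.

Our second main result removes the assumption of symmetry.

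\begin{thm}\label{compact}
A compact quaternionic K\"ahler manifold of negative scalar curvature which contains a Hopf hypersurface is locally symmetric.
\end{thm}

To our knowledge it is open whether all compact quaternionic K\"ahler manifolds of negative scalar curvature are locally symmetric. For positive scalar curvature the corresponding statement is the LeBrun--Salamon conjecture, proofs of which have appeared in the recent preprints \cite{OAI,HLW}. We do not use them. Together with them, Theorems \ref{symmetric} and \ref{compact} determine the Hopf hypersurfaces of \emph{all} compact quaternionic K\"ahler manifolds with nonzero scalar curvature.

The basis for both theorems is the following local result. We write $R_N=R(\cdot,N)N$ for the normal Jacobi operator.

\begin{thm}\label{local}
Let $M$ be a connected Hopf hypersurface in any quaternionic K\"ahler manifold $\bar M$. Locally, the nearby parallel hypersurfaces are Hopf and the spaces $\HH N$ are tangent to a totally geodesic foliation. The operators $A$ and $R_N$ commute, the eigenvalues of $A$ on $\Q^\perp$ are constant, and one of the following holds:
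\begin{itemize}
\item[(A)] $A$ has a single eigenvalue $\beta$ on $\Q^\perp$. The leaves have constant curvature $4\eps$. At each point there is an orthogonal decomposition $\Q=\HH f_1\oplus\dots\oplus\HH f_{n-1}$ such that $Af_i=\mu_if_i$, $A=\lambda_i$ on $\JJ f_i$, and
$$(2\lambda_i-\beta)(\lambda_i+\mu_i-\beta)=\beta^2+4\eps .$$
\item[(B)] $A$ has eigenvalues $\beta_1\neq\beta_2=\beta_3$ on $\Q^\perp$. On $\Q$ it has two constant eigenvalues $\lambda\pm s$ of multiplicity $2n-2$, where $\lambda\neq0$, $s>0$ and
$$\lambda\beta_1=\lambda^2+s^2-\eps,\qquad \lambda\beta_2=\lambda^2-s^2-\eps .$$
A unit eigenvector field in $\Q^\perp$ for $\beta_1$ extends locally to a Killing field of $\bar M$.
\end{itemize}
\end{thm}

The point of the proof is that the unknown part of the curvature enters the relevant component of the Codazzi equation only through endomorphisms which commute with $\JJ$. The other components of that equation are therefore the same in every quaternionic K\"ahler manifold, and they can be solved. For Theorem \ref{compact} we show in case (A) that the metric depends rationally on $e^r$, where $r$ is the distance from $M$. Letting $r\to\infty$ produces a Killing field on the universal cover, and Corlette's vanishing theorem \cite{C2} then applies.

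Section \ref{curvature} collects facts about the curvature. The examples are treated in Sections \ref{horo} and \ref{tubes}. Theorems \ref{local}, \ref{symmetric} and \ref{compact} are proved in Sections \ref{prooflocal}, \ref{proofsymmetric} and \ref{proofcompact}.

Envelopes of horospheres go back to Epstein \cite{Ep} in real hyperbolic space. The construction of Hopf hypersurfaces from horizontal data at infinity is due to Ivey and Ryan \cite{IR} in $\C H^2$. The use of the Codazzi equation and of focal maps follows \cite{Be,BS1,BS2}.

\section{Curvature of quaternionic K\"ahler manifolds}\label{curvature}

We refer to \cite[Chapter 14]{Bes} and \cite[Chapter 9]{Sa} for background. The manifold $\bar M$ is locally irreducible and Einstein, and hence real analytic. Let $\bar\nabla$ be its Levi Civita connection and $R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. We use canonical local bases $J_1,J_2,J_3$ of $\JJ$, so that $J_1J_2=J_3$. By a theorem of Alekseevskii, $R=\eps R_0+W$, where
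\begin{align*}
R_0(X,Y)Z={}&g(Y,Z)X-g(X,Z)Y\\
&+\sum_{a}\{g(J_aY,Z)J_aX-g(J_aX,Z)J_aY-2g(J_aX,Y)J_aZ\}
\end{align*}
is parallel and $W$ is a curvature tensor with
$$[W(X,Y),J_a]=0,\qquad W(J_aX,J_aY)=W(X,Y).$$
The curvature of the bundle $\JJ$ is
\begin{equation}\label{curvJ}
[R(X,Y),J]=-2\eps\sum_a g(J_aX,Y)[J_a,J],\qquad J\in\JJ .
\end{equation}

Every endomorphism of a $\JJ$-invariant subspace can be written uniquely as $E=E_0+\sum_aJ_aE_a$, where $E_0,\dots,E_3$ commute with $\JJ$. We call $E_a$ the $J_a$-component of $E$. If $E$ is symmetric, then $E_0$ is symmetric and $E_1,E_2,E_3$ are skew. Note that
\begin{equation}\label{anti}
EJ_a+J_aE=2J_aE_0-2E_a .
\end{equation}

For a unit vector $N$ we put
$$\xi_a=J_aN,\qquad W_a=W(N,\xi_a),\qquad T=W(\cdot,N)N .$$
Then $R_N=4\eps+T$ on $\JJ N$. On $(\HH N)^\perp$ we have $R_N=\eps+T$ and $R(N,\xi_a)=-2\eps J_a+W_a$.

\begin{lm}\label{algebra}
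We have $W(\xi_2,\xi_3)=-W_1$ and its cyclic permutations, and
\begin{equation}\label{TW}
TJ_a+J_aT=-W_a,\qquad T=\tfrac12\sum_aJ_aW_a .
\end{equation}
The space $\HH N$ is curvature-invariant if and only if $W_aN\in\HH N$ for all $a$. In this case $W_a$ and $T$ preserve $\HH N$ and $(\HH N)^\perp$, and $T$ has trace zero on $\HH N$.
\end{lm}

\begin{proof}
First, $W(\xi_2,\xi_3)=W(J_2\xi_2,J_2\xi_3)=-W(N,\xi_1)$. Next, $W(\xi_a,X)=W(J_aX,N)$, so the Bianchi identity for $N,\xi_a,X$ reads $W_aX+TJ_aX+J_aTX=0$. As $W_a$ commutes with $\JJ$, equation (\ref{anti}) gives $T_0=0$ and $2T_a=W_a$. This proves (\ref{TW}).

For $U_1,U_2\in\HH N$ the operator $W(U_1,U_2)$ is a linear combination of the $W_a$. These are skew and commute with $\JJ$, and $\HH N$ is always invariant under $R_0$. This gives the statements on invariance. Finally, $J_aW_a$ anticommutes with $J_b$ for $b\neq a$, so its trace on $\HH N$ is zero.
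\end{proof}

Our sign convention for hypersurfaces is $\bar\nabla_XN=-AX$. A prime denotes the covariant derivative along the normal geodesics $\gamma_p(r)=\exp(rN_p)$. The shape operators of the parallel hypersurfaces satisfy the Riccati equation
\begin{equation}\label{riccati}
A'=A^2+R_N .
\end{equation}

\section{Horospheres and their envelopes}\label{horo}

In this section $\bar M=G/K$ is of noncompact type, with base point $o$, Cartan decomposition $\g={\mathfrak k}\oplus{\mathfrak p}$ and Cartan involution $\theta$. For the geometry at infinity we refer to \cite{Eb}.

Fix a unit vector $N_0\in{\mathfrak p}$, let $\g_j$ be the $j$-eigenspace of $\ad N_0$, and let $z_0$ be the endpoint of the ray with initial vector $N_0$. The orbit $\ZZ=G\cdot z_0=K\cdot z_0$ is a flag manifold with isotropy algebra ${\mathfrak q}=\bigoplus_{j\geq0}\g_j$. The group $G$ is transitive on $\bar M\times\ZZ$.

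For $z\in\ZZ$ let $N_z$ be the unit vector field pointing to $z$. It is the gradient of a function $b_z$, the negative of a Busemann function, which we normalize by $b_z(o)=0$. The function $b_z(x)$ is smooth in $(x,z)$, the level sets of $b_z$ are the horospheres with center $z$, and
$$\bar\nabla N_z=-\Lambda,\qquad \Lambda=\sqrt{-R_{N_z}} .$$

For fixed $x$, let $\delta:T_z\ZZ\to T_x\bar M$ be the differential of $z\mapsto N_z(x)$. At $(o,z_0)$ and for $X\in\g_{-j}$, $j>0$, we have
$$\delta(X\cdot z_0)=[X+\theta X,N_0]=j(X-\theta X).$$
So $\delta$ is injective and maps $\g_{-j}\cdot z_0$ onto the $j$-eigenspace of $\Lambda$.

Let $M$ be a connected hypersurface along which the eigenvalues of $R_N$ lie in a fixed discrete set. The representative of $N$ in a closed Weyl chamber is continuous on $M$ and is determined by the values of the simple roots, so it is constant. Hence the Gauss map $\GG$ takes values in a single orbit $\ZZ$. It is smooth, and differentiating $N_p=N_{\GG(p)}(p)$ gives
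\begin{equation}\label{gauss}
A-\Lambda=-\delta\circ d\GG .
\end{equation}

\begin{prop}\label{horosphere}
A horosphere is Hopf if its normal vectors are of real or complex type. A connected hypersurface with $A=\Lambda$ and constant eigenvalues of $R_N$ is an open part of a horosphere.
\end{prop}

\begin{proof}
If $\HH N$ is curvature-invariant, then $\Lambda$ preserves $\JJ N$. In the second statement $\GG$ is a constant $z$ by (\ref{gauss}), and so $b_z$ is constant on the hypersurface.
\end{proof}

Now let $N_0$ be of real type. By Lemma \ref{algebra} the curvature of $\HH N_0$ is $-4$. In the compact dual space the corresponding geodesic therefore lies in an immersed totally geodesic sphere of curvature $4$, and returns to $o$ at time $\pi$. Thus $\exp(2\pi iN_0)$ is the identity, and the eigenvalues of $\ad N_0$ are integers. In particular there are only finitely many orbits $\ZZ$ of this type. Moreover, $(\g_{-1}\oplus{\mathfrak q})/{\mathfrak q}$ is invariant under the isotropy group of $z_0$. It defines a $G$-invariant distribution $\DD$ on $\ZZ$, possibly zero, and
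$$\delta(\DD_z)=\ker(\Lambda-1)\quad\text{at every point }x\in\bar M .$$

\begin{prop}\label{horizontal}
Let $M$ be a connected hypersurface whose unit normal field is of real type. Its Gauss map is horizontal if and only if $A=\Lambda$ on the orthogonal complement of $\ker(\Lambda-1)$ in $TM$. In this case $M$ is Hopf.
\end{prop}

\begin{proof}
By (\ref{gauss}), $\GG$ is horizontal if and only if the image of $A-\Lambda$ lies in $\ker(\Lambda-1)$. As $A-\Lambda$ is symmetric, this is the stated condition. Since $\Lambda=2$ on $\JJ N$, it implies $A=2$ on $\JJ N$.
\end{proof}

Let $\Sigma\subset\ZZ$ be a horizontal submanifold, possibly a point, and let $\psi$ be a smooth function on $\Sigma$. Put $\Phi(x,z)=b_z(x)-\psi(z)$ and
$$E=\{(x,z)\in\bar M\times\Sigma\mid \Phi=0,\ d_z\Phi=0\}.$$
In coordinates on $\Sigma$, the $x$-gradients of $\Phi$ and $\partial_i\Phi$ are the linearly independent vectors $N_z$ and $\delta(\partial_i)$. So $E$ is a manifold of dimension $4n-1$. Its projection to $\bar M$ is the \emph{envelope} of the horospheres $b_z=\psi(z)$. The \emph{regular part} is the set where the projection is an immersion, that is, where $d_z^2\Phi$ is nondegenerate.

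\begin{prop}\label{envelope}
The regular part of such an envelope has horizontal Gauss map. Conversely, a hypersurface as in Proposition \ref{horizontal} with horizontal Gauss map is an open part of such an envelope near each point where $d\GG$ has locally constant rank.
\end{prop}

\begin{proof}
Differentiating $\Phi=0$ along $E$ shows that $N_z(x)$ is normal to the envelope. Hence $\GG(x)=z\in\Sigma$.

Conversely, near a point of locally constant rank, $\GG$ is a submersion with connected fibers onto a horizontal submanifold $\Sigma$. Since $N$ is normal to $M$, the function $p\mapsto b_{\GG(p)}(p)$ has differential $d_zb\circ d\GG$. It is therefore of the form $\psi\circ\GG$, and $d\psi=d_zb$ at $(p,\GG(p))$. So $p\mapsto(p,\GG(p))$ maps $M$ onto an open subset of the regular part of $E$.
\end{proof}

If $\Sigma$ is a curve, then (\ref{gauss}) and the equation $d(\partial\Phi)=0$ on $E$ give
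$$AX=\Lambda X+\frac{g(\delta(\partial),X)}{\partial^2\Phi}\,\delta(\partial).$$
By the choice of $\psi$, the principal curvature in the direction $\delta(\partial)$ can take any value other than $1$ at a given point.

For example, let $J$ be the K\"ahler structure of $SU_{2,n}/S(U_2U_n)$. By the table of Jacobi operators in \cite[Section 3]{BS2}, the unit vectors with $JN\perp\JJ N$ are of real type, $\DD$ has rank $4n-8$, and $\Lambda JN=2JN$. For $n\geq3$ the envelopes over horizontal curves therefore realize case (iv) of \cite[Theorem 1.2]{BS2}.

\section{Tubes around reflective submanifolds}\label{tubes}

In this section $\bar M$ is symmetric. A complete totally geodesic submanifold $B$ is \emph{reflective} if its normal space $\nu_oB$ is also curvature-invariant. Then $\nu_oB$ is tangent to a totally geodesic submanifold $B^\perp$. Reflective submanifolds were classified by Leung \cite{Le}. Berndt and Tamaru \cite[Section 3]{BT} listed those for which $B^\perp$ has rank one, and showed that they are singular orbits of cohomogeneity one actions. We use the following part of this classification, which by duality is the same for both types:

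\smallskip
\emph{In a simply connected quaternionic K\"ahler symmetric space, the reflective submanifolds $B$ for which $B^\perp$ has rank one are, up to congruence, those of Table \ref{list}.}
\smallskip

We allow $B$ to be a point, and we note that $G_4^+(\R^6)=G_2(\C^4)$ occurs in two rows. For real $\rho$ and $r>0$ we put
$$\ct_\rho(r)=\sqrt\rho\cot(\sqrt\rho\,r),\qquad \tn_\rho(r)=-\sqrt\rho\tan(\sqrt\rho\,r).$$
For $\rho=-k^2<0$ these are $k\coth(kr)$ and $k\tanh(kr)$. We have
\begin{equation}\label{trig}
\ct_\rho\tn_\rho=-\rho,\qquad \ct_\rho+\tn_\rho=\ct_{4\rho}.
\end{equation}

\begin{prop}\label{tubesHopf}
The tubes around the submanifolds in Table \ref{list} are Hopf.
\end{prop}

\begin{proof}
Let $N\in\nu_oB$ be a unit vector and let $\sigma$ be the linear reflection in $T_oB$. It commutes with $R_N$. By the Jacobi equation, the shape operator of a tube is scalar on the parallel translate of each joint eigenspace of $\sigma$ and $R_N$. So it suffices to show that $\HH N$ is curvature-invariant and $\sigma$-invariant.

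Except for $\C P^n$ and $G_3^+(\R^{n+3})$, the submanifolds in the table are quaternionic. For these, $\HH N\subset\nu_oB$ and $B^\perp$ is a quaternionic submanifold of rank one. Either $B^\perp$ has dimension four, or it is a quaternionic space form. In both cases $\HH N$ is curvature-invariant.

For $\C P^n\subset\HH P^n$, all quaternionic lines are curvature-invariant and $\sigma$ normalizes $\JJ$.

In the two remaining cases $T_o\bar M={\rm Hom}({\mathbb F}^k,{\mathbb F}^n)$ with ${\mathbb F}^k=\C^2$ or $\R^4$, and $\JJ$ acts through ${\mathbb F}^k$. The space $\nu_oB$ consists of the maps which vanish on a fixed hyperplane, and $\sigma$ is induced by the reflection in that hyperplane. Thus $\HH N={\rm Hom}({\mathbb F}^k,{\rm im}\,N)$. This space is $\sigma$-invariant and is tangent to a totally geodesic $G_2(\C^3)$ or $G_4^+(\R^5)$.

The same arguments apply to the dual pairs.
\end{proof}

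The spaces $G_4^+(\R^{n+4})$ and their duals carry more than one quaternionic K\"ahler structure. Each comes from an ideal ${\mathfrak{su}}_2$ in a factor ${\mathfrak{so}}_4$ of the isotropy algebra, and the proof applies to each of them. For $G_4^+(\R^8)$ and $G_2(\C^4)$ the roles of the first two entries in the row may be interchanged. So the congruence in Theorem \ref{symmetric}(i) need not preserve $\JJ$.

\begin{prop}\label{focal}
Let $M$ be a connected hypersurface in $\bar M$ and let $r>0$. Suppose that each $T_pM$ is spanned by joint eigenvectors of $(R_N,A)$ with eigenvalues $(\rho,\ct_\rho(r))$, $\rho\neq0$, or $(\rho,\tn_\rho(r))$, where $\rho$ ranges over a fixed finite set. Suppose that the first kind occurs. Then $M$ is congruent to an open part of a tube around a submanifold in Table \ref{list}.
\end{prop}

\begin{proof}
By continuity the multiplicities are constant. Let ${\mathcal K}$ be the subbundle spanned by the eigenvectors of the first kind. For a joint eigenvector $X$ let $Y$ be the Jacobi field along $\gamma_p$ with $Y(0)=X$ and $Y'(0)=-AX$. For the first kind $Y(r)=0\neq Y'(r)$, and for the second kind $Y'(r)=0\neq Y(r)$.

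Hence $p\mapsto\gamma_p(r)$ has constant rank. Locally it is a submersion onto a submanifold $B$ whose normal space is the parallel translate of $\R N\oplus{\mathcal K}$. The map $p\mapsto\gamma_p'(r)$ is a local diffeomorphism into the unit normal bundle of $B$, and the shape operator of $B$ vanishes for all normal vectors in its image. So $B$ is totally geodesic. As $M$ is connected, it lies in the tube of radius $r$ around a single complete totally geodesic extension of $B$.

Let $\nu$ be a normal space of $B$. For $U$ in an open subset of the unit sphere of $\nu$ we have $R(\nu,U)U\subset\nu$, and hence this holds for all $U\in\nu$. By polarization and the Bianchi identity, $\nu$ is curvature-invariant. Since $R_N$ is invertible on ${\mathcal K}$, the space $B^\perp$ has rank one. The classification quoted above now applies.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{prooflocal}

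Let $M$ be a connected Hopf hypersurface in an arbitrary quaternionic K\"ahler manifold. We write $\nabla$ for the induced connections on $TM$ and on $\JJ|_M$. We define a symmetric endomorphism $\beta$ of $\JJ|_M$ by
$$A(JN)=\beta(J)N,$$
and we decompose $A|_\Q=A_0+\sum_aJ_aS_a$ as in Section \ref{curvature}.

\begin{prop}\label{codazzi}
The space $\HH N$ is curvature-invariant, and $\nabla_X\beta=0$ for all $X\in\Q$. On $\Q$ we have, for $a=1,2,3$,
\begin{equation}\label{E1}
2AJ_aA-A\beta(J_a)-\beta(J_a)A=2\eps J_a-W_a .
\end{equation}
Moreover,
\begin{equation}\label{E2}
A_0\otimes\nabla_{\xi_a}\beta=\eps I\otimes[\ad J_a,\beta]\quad(a=1,2,3),\qquad \sum_aS_a\otimes\nabla_{\xi_a}\beta=0 .
\end{equation}
\end{prop}

\begin{proof}
The Codazzi equation is $R(X,Y)N=-(\nabla_XA)Y+(\nabla_YA)X$. Differentiating the definition of $\beta$ gives
\begin{equation}\label{nablaA}
(\nabla_XA)JN=(\nabla_X\beta)(J)N-(\beta(J)AX)^\top+A(JAX)^\top ,
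\end{equation}
where $\top$ denotes the component tangent to $M$.

For $X\in\Q^\perp$ the right-hand side lies in $\Q^\perp$. So $\nabla_XA$ preserves $\Q^\perp$ and $\Q$, and $R(X,Y)N\in\Q^\perp$ for $X,Y\in\Q^\perp$. By Lemma \ref{algebra}, $\HH N$ is curvature-invariant.

Let $X\in\Q$ and $Y,Z\in\Q^\perp$. Then $g(R(X,Y)N,Z)=g(R(N,Z)X,Y)=0$ and $g((\nabla_YA)X,Z)=0$. Hence $g((\nabla_XA)Y,Z)=0$. The last two terms of (\ref{nablaA}) now lie in $\Q$, so $\nabla_X\beta=0$.

For $X,Y\in\Q$ the Codazzi equation and (\ref{nablaA}) give
$$g(R(N,\xi_a)X,Y)=g\big((-2AJ_aA+A\beta(J_a)+\beta(J_a)A)X,Y\big),$$
which is (\ref{E1}).

Finally, let $X,Y$ be sections of $\Q$. The $\Q$-component of $\nabla_X\xi_a$ is $-J_aAX$, and therefore $g([X,Y],\xi_a)=g((AJ_a+J_aA)X,Y)$. Since $\beta$ is parallel along $\Q$, the Ricci identity and (\ref{curvJ}) yield
$$2\eps\sum_ag(J_aX,Y)[\ad J_a,\beta]=\nabla_{[X,Y]}\beta=\sum_ag((AJ_a+J_aA)X,Y)\nabla_{\xi_a}\beta .$$
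Inserting (\ref{anti}) and comparing components gives (\ref{E2}).
\end{proof}

In a symmetric space, curvature-invariance of $\HH N$ persists along the normal geodesics because $R$ is parallel. In general this needs an argument.

\begin{prop}\label{parallel}
Locally, the parallel hypersurfaces near $M$ are Hopf, and the spaces $\HH N$ are tangent to a totally geodesic foliation.
\end{prop}

\begin{proof}
Let $r$ be the signed distance from a small piece of $M$ and put $N={\rm grad}\,r$. Choose $J_1,J_2,J_3$ parallel along the normal geodesics. Let $\pi$ be the orthogonal projection onto $(\HH N)^\perp$, and put
$$D_a=\pi A\xi_a,\qquad \tau_a=\pi W_aN .$$
These fields vanish on $M$ by Proposition \ref{codazzi}. From (\ref{riccati}) we get
$$D_a'=\pi AD_a+\sum_bg(A\xi_a,\xi_b)D_b-\tau_a .$$
Lemma \ref{algebra} and the second Bianchi identity give
$$\tau_1'=-\pi(\bar\nabla_NW)(\xi_2,\xi_3)N=\pi(\bar\nabla_{\xi_2}W)(\xi_3,N)N+\pi(\bar\nabla_{\xi_3}W)(N,\xi_2)N,$$
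and similarly for $\tau_2$ and $\tau_3$.

For sections $U_i$ of $\HH N$, the field $\pi W(U_1,U_2)U_3$ is a linear expression in the $\tau_b$. We have $\pi\bar\nabla_{\xi_b}N=-D_b$ and $\pi\bar\nabla_{\xi_b}\xi_a=-J_aD_b$. Hence $\pi\bar\nabla_{\xi_b}U_i$ and $\bar\nabla_{\xi_b}\pi$ are linear in $D_b$. By the product rule, $\tau_a'$ is a linear expression with smooth coefficients in the fields $D_b$, $\tau_b$ and $\bar\nabla_{\xi_c}\tau_b$.

The $\xi_c$ are tangent to the level sets of $r$. So if all $D_a$ and $\tau_a$ are divisible by $r^k$, then so are $D_a'$ and $\tau_a'$, and hence $D_a$ and $\tau_a$ are divisible by $r^{k+1}$. By induction they vanish to infinite order along $M$. On each normal geodesic they are analytic in $r$, because $\bar M$ is analytic and $A$ solves (\ref{riccati}). Thus they vanish identically.

The equations $D_a=0$ say that the level sets of $r$ are Hopf. They also show that $\HH N$ is parallel in the directions of $\HH N$.
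\end{proof}

We now distinguish two cases according to $\beta$.

\subsection{The case where $\beta$ is not scalar}\label{caseB}

Consider the open set on which $\beta$ is not a multiple of the identity. There some $[\ad J_a,\beta]$ is nonzero. By (\ref{E2}), $A_0=\lambda I$ with $\lambda\neq0$, and
\begin{equation}\label{nablabeta}
\nabla_{\xi_a}\beta=\frac\eps\lambda[\ad J_a,\beta].
\end{equation}
Thus every covariant derivative of $\beta$ is a commutator with $\beta$, and the eigenvalues of $\beta$ are locally constant. The open set is therefore also closed. We assume in this subsection that it is all of $M$.

Choose the basis so that $\beta(J_a)=\beta_aJ_a$. The only entries of $[\ad J_1,\beta]$ which can be nonzero are those in the positions $(2,3)$ and $(3,2)$, and they are nonzero multiples of $\beta_2-\beta_3$. The last equation in (\ref{E2}) therefore gives $(\beta_2-\beta_3)S_1=0$ and its cyclic permutations.

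If the $\beta_a$ were distinct, then $A=\lambda$ on $\Q$. The $J_a$-component of (\ref{E1}) would give $\lambda^2-\beta_a\lambda=\eps$ for all $a$, which is impossible. So we may assume that $\beta_1\neq\beta_2=\beta_3$, and then $A=\lambda+J_1S$ on $\Q$ with $S=S_1$. Now (\ref{E1}) is equivalent to
\begin{gather*}
\lambda^2-S^2-\beta_1\lambda=\eps,\qquad \lambda^2+S^2-\beta_2\lambda=\eps,\\
W_1=2(2\lambda-\beta_1)S,\qquad W_2=W_3=0\qquad\text{on }\Q.
\end{gather*}
Hence $S^2=-s^2$ for a function $s\geq0$, and
\begin{equation}\label{betas}
\lambda\beta_1=\lambda^2+s^2-\eps,\qquad\lambda\beta_2=\lambda^2-s^2-\eps .
\end{equation}
The sum of these equations shows that $\lambda$ is constant. Their difference $\lambda(\beta_1-\beta_2)=2s^2$ shows that $s$ is a positive constant. The eigenvalues of $J_1S$ are $\pm s$, and $J_2$ interchanges the two eigenspaces. By (\ref{TW}),
\begin{equation}\label{RNB}
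R_N=\eps+(2\lambda-\beta_1)J_1S\quad\text{on }\Q .
\end{equation}

By Proposition \ref{parallel} all this applies to the parallel hypersurfaces, as long as $\beta$ is not scalar on them. Equation (\ref{riccati}) on $\Q$ then becomes
\begin{equation}\label{odeB}
\lambda'=\lambda^2+s^2+\eps,\qquad (J_1S)'=(4\lambda-\beta_1)J_1S .
\end{equation}
The second equation is linear with locally bounded coefficient, so $s$ cannot tend to zero in the interior of the family of parallel hypersurfaces. By $\lambda(\beta_1-\beta_2)=2s^2$, the set of $r$ for which $\beta$ is not scalar is closed as well as open. Hence \emph{$\beta$ is scalar either on all the parallel hypersurfaces or on none}.

The same equation shows that $J_1$ is parallel along the normal geodesics. So $R_N=A'-A^2$ is diagonal on $\Q^\perp$ in the basis $\xi_1,\xi_2,\xi_3$. Together with (\ref{RNB}) this shows that $R_N$ commutes with $A$.

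It remains to find the Killing field. By Proposition \ref{codazzi} and (\ref{nablabeta}) we have $\nabla_XJ_1=0$ for $X\in\Q$ and $\nabla_{\xi_a}J_1=\frac\eps\lambda[J_a,J_1]$. With $c=\beta_2+2\eps/\lambda$ this gives
$$\bar\nabla_X\xi_1=-J_1AX\ \ (X\in\Q),\qquad \bar\nabla_{\xi_1}\xi_1=\beta_1N,\qquad \bar\nabla_{\xi_2}\xi_1=-c\,\xi_3,\qquad \bar\nabla_{\xi_3}\xi_1=c\,\xi_2 ,$$
and $\bar\nabla_N\xi_1=0$. On $\Q$ the operator $J_1A$ is skew, because $A$ commutes with $J_1$. The function $\beta_1$ depends only on $r$. Let $f(r)$ solve $f'=-\beta_1f$ with $f(0)=1$. Then $\bar\nabla(f\xi_1)$ is skew, so $f\xi_1$ is a Killing field. This proves (B).

\subsection{The case where $\beta$ is scalar}\label{caseA}

Now $\beta$ is a real function on $M$ and on the parallel hypersurfaces. On $\Q^\perp$ the operator $R_N=\beta'-\beta^2$ is scalar, and by Lemma \ref{algebra} its trace is $12\eps$. Thus
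\begin{equation}\label{odebeta}
\beta'=\beta^2+4\eps ,
\end{equation}
and $W$ vanishes on $\HH N$. So the leaves have constant curvature $4\eps$. For $X,Y\in\Q^\perp$ the Codazzi equation and (\ref{nablaA}) reduce to $(X\beta)Y=(Y\beta)X$. Together with Proposition \ref{codazzi} this shows that $\beta$ is constant on $M$.

Put $C=A-\beta/2=C_0+\sum_aJ_aS_a$ on $\Q$ and $\kappa=\eps+\beta^2/4$. Equation (\ref{E1}) becomes $CJ_aC=\kappa J_a-\frac12W_a$. For $a=1$ its $J_1$-, $J_2$- and $J_3$-components are
$$C_0^2-S_1^2+S_2^2+S_3^2=\kappa,\qquad [S_3,C_0]=S_1S_2+S_2S_1,\qquad [C_0,S_2]=S_1S_3+S_3S_1 .$$
For $a=2,3$ we get the cyclic permutations. In particular $S_1S_2+S_2S_1$ equals both $[S_3,C_0]$ and $[C_0,S_3]$. It follows that the $S_a$ commute with $C_0$, anticommute with each other, and have equal squares.

The symmetric operators $C_0,J_1S_1,J_2S_2,J_3S_3$ therefore commute. Let $f$ be a joint unit eigenvector, with $J_aS_af=p_af$. Then $p_1^2=p_2^2=p_3^2$. Replacing $f$ by $J_bf$ changes the signs of the two numbers $p_a$ with $a\neq b$. So we can arrange that $p_1=p_2=p_3$. Then $f$ is an eigenvector of $A$, and $A$ is scalar on $\JJ f$. The complement of $\HH f$ in $\Q$ is invariant under all these operators, and induction gives the decomposition in (A).

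Consider one summand, with $Af=\mu f$ and $A=\lambda$ on $\JJ f$. Applying (\ref{E1}) to $f$ gives $W_af=-wJ_af$ for a number $w$ which does not depend on $a$. For $b\neq a$ we then have $W_aJ_bf=wJ_aJ_bf$. Evaluating (\ref{E1}) on $f$ and on $J_bf$ gives
\begin{equation}\label{w}
2\lambda\mu-\beta(\lambda+\mu)=2\eps+w,\qquad 2\lambda^2-2\beta\lambda=2\eps-w .
\end{equation}
The sum of these equations is the relation in (A). By (\ref{TW}),
\begin{equation}\label{RNA}
R_Nf=(\eps+\tfrac32w)f,\qquad R_N=\eps-\tfrac12w\quad\text{on }\JJ f .
\end{equation}
So $R_N$ commutes with $A$, and the proof of Theorem \ref{local} is complete.

\section{Proof of Theorem \ref{symmetric}}\label{proofsymmetric}

The hypersurfaces in (i)--(iii) are Hopf by Propositions \ref{tubesHopf}, \ref{horosphere} and \ref{horizontal}. The statements on envelopes follow from Proposition \ref{envelope}, since the rank of $d\GG$ is locally constant on an open dense set.

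Conversely, let $M$ be a connected Hopf hypersurface in a symmetric space. Then $R_N$ is parallel along the normal geodesics. As it commutes with $A$, equation (\ref{riccati}) shows that joint eigenvectors remain joint eigenvectors under parallel translation. If $\eps=-1$, we choose the sign of $N$ so that $\beta\geq0$ in case (A) and $\lambda>0$ in case (B).

\subsection{Case (A)}

Consider a summand $\HH f$ along a normal geodesic. By (\ref{RNA}) the number $w$ is constant, and (\ref{w}) holds for every $r$. From (\ref{riccati}) we get $\lambda'=\lambda^2+\eps-w/2=\lambda(2\lambda-\beta)$. Differentiating the second equation in (\ref{w}) and using (\ref{odebeta}) gives
$$0=2\lambda\big((2\lambda-\beta)^2-\beta^2-4\eps\big)=-4\lambda w .$$
The difference of the equations (\ref{w}) is $(2\lambda-\beta)(\mu-\lambda)=2w$. So there are two kinds of summands:
\begin{itemize}
\item[(a)] $w=0$. Then $R_N=\eps$ on $\HH f$, $\lambda^2-\beta\lambda=\eps$ and $(2\lambda-\beta)(\mu-\lambda)=0$.
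\item[(b)] $\lambda=0$ and $w=2\eps$. Then $R_Nf=4\eps f$, $\beta\mu=-4\eps$, and $R_N=A=0$ on $\JJ f$.
\end{itemize}

If $\beta^2+4\eps>0$, write $\beta=\ct_{4\eps}(r)$. By (\ref{trig}), in (a) we have $\mu=\lambda\in\{\ct_\eps(r),\tn_\eps(r)\}$, and in (b) we have $\mu=\tn_{4\eps}(r)$. Proposition \ref{focal} gives (i).

If $\eps=-1$ and $0\leq\beta<2$, then (a) is impossible. As $\Q\neq0$, a summand of kind (b) occurs, and so $\beta\neq0$. Thus $\beta=\tn_{-4}(r)$ and $\mu=\ct_{-4}(r)$ for some $r>0$. Again Proposition \ref{focal} gives (i).

If $\eps=-1$ and $\beta=2$, then $N$ is of real type. The summands of kind (a) add up to $\ker(\Lambda-1)$. On $\Q^\perp$ and on the summands of kind (b) we have $A=\Lambda$. Proposition \ref{horizontal} gives (iii).

\subsection{Case (B)}

Let $P=\lambda^2-s^2$ be the product of the two eigenvalues of $A$ on $\Q$. By (\ref{betas}) we have $2\lambda-\beta_1=(P+\eps)/\lambda$. So by (\ref{RNB}) the eigenvalues of $R_N$ on $\Q$ are $\eps\pm k$, where $k=(P+\eps)s/\lambda$. From (\ref{odeB}) we compute
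$$P'=\frac{2P}{\lambda}(P+\eps),\qquad \Big(\frac s\lambda\Big)'=\frac{2P}{\lambda}\cdot\frac s\lambda,\qquad\text{and hence}\qquad k'=\frac{4P}{\lambda}\,k .$$
As $k$ is constant, $P=-\eps$ or $P=0$, and this value is the same on all parallel hypersurfaces.

Assume that $P=-\eps$. Then $R_N=\eps$ on $\Q$, $\beta_1=2\lambda$ and $\beta_1\beta_2=-4\eps$. Equation (\ref{odeB}) gives $\beta_a'=\beta_a^2+4\eps$, so $R_N=4\eps$ on $\Q^\perp$. The two distinct eigenvalues $\lambda\pm s$ have product $-\eps$, so they are $\ct_\eps(r)$ and $\tn_\eps(r)$ for some $r>0$. By (\ref{trig}), $\beta_1=\ct_{4\eps}(r)$ and $\beta_2=\tn_{4\eps}(r)$. Proposition \ref{focal} gives (i).

Assume that $P=0$. Then the joint eigenvalues of $(R_N,A)$ on $\Q$ are $(2\eps,2\lambda)$ and $(0,0)$, and
$$2\lambda\beta_2=-2\eps,\qquad\beta_1=2\lambda+\beta_2 .$$
Equation (\ref{odeB}) gives $\beta_2'=\beta_2^2+2\eps$ and $\beta_1'=\beta_1^2+8\eps$. So $R_N$ has the eigenvalues $8\eps,2\eps,2\eps$ on $\xi_1,\xi_2,\xi_3$.

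If $2\lambda\neq\beta_2$, then $\{2\lambda,\beta_2\}=\{\ct_{2\eps}(r),\tn_{2\eps}(r)\}$ and $\beta_1=\ct_{8\eps}(r)$ for some $r>0$. Proposition \ref{focal} gives (i).

If $2\lambda=\beta_2$, then $\eps=-1$, $\beta_2=\sqrt2$ and $\beta_1=2\sqrt2$. Hence $A=\Lambda$, and $M$ is an open part of a horosphere by Proposition \ref{horosphere}. The totally geodesic submanifold tangent to $\HH N$ has rank one and nonconstant curvature, so it is $\C H^2$. This gives (ii) and completes the proof of Theorem \ref{symmetric}.

\section{Proof of Theorem \ref{compact}}\label{proofcompact}

Let $\bar M$ be compact with $\eps=-1$, and let $\tilde M$ be its universal cover. The main step is the following.

\begin{prop}\label{killing}
If $\bar M$ contains a Hopf hypersurface, then $\tilde M$ has a nonzero Killing field.
\end{prop}

\begin{proof}
In case (B) of Theorem \ref{local} there is a nonzero local Killing field. It extends to the simply connected analytic manifold $\tilde M$ by Nomizu's theorem \cite{No}. So assume that we are in case (A).

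We first compute the metric near $M$. Identify the tangent spaces along each $\gamma_p$ by parallel translation, and let $Y(r)$ be the solution of $Y'=-A(r)Y$ with $Y(0)=I$ on $T_pM$. In the coordinates $(p,r)$ the metric is $dr^2+g(Y^tY\cdot,\cdot)$. The operator $Y$ preserves $\Q^\perp$ and $\Q$. By (\ref{odebeta}), on $\Q^\perp$ it is multiplication by
$$v(r)=\cosh(2r)-\tfrac12\beta(0)\sinh(2r).$$

On $\Q$ put $O_a=Y^tJ_aY$. Then $O_a'=-Y^t(AJ_a+J_aA)Y$. By (\ref{TW}) we have $R_NJ_a+J_aR_N=2\eps J_a-W_a$ on $\Q$. So (\ref{riccati}) and (\ref{E1}) give
$$O_a''=Y^t(2AJ_aA-R_NJ_a-J_aR_N)Y=\beta\,Y^t(AJ_a+J_aA)Y=-\beta O_a' .$$
Since $v'=-\beta v$, it follows that
$$O_a(r)=J_a-\Big(\int_0^rv\Big)\big(A(0)J_a+J_aA(0)\big).$$
Finally, $J_1J_2^{-1}J_3=I$ implies $Y^tY=O_1O_2^{-1}O_3$ on $\Q$. Thus the coefficients of the metric are quotients of polynomials in $e^r$ whose coefficients are smooth functions of $p$, with denominators not vanishing at $r=0$. This class of functions is closed under differentiation, and it contains the coefficients of the inverse metric.

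Let $F$ be a scalar curvature invariant, that is, a complete contraction of a tensor product of covariant derivatives of $R$. Fix a normal geodesic $\gamma:\R\to\bar M$. By the previous paragraph, $F(\gamma(r))$ is a rational function of $e^r$ for small $r$. By analyticity it is the same rational function for all $r$. It is bounded because $\bar M$ is compact. Therefore it has a limit as $r\to\infty$.

Choose $r_j\to\infty$ such that $\gamma'(r_j)$ converges to a unit vector, and let $c$ be the geodesic with this initial vector. Then $F(c(t))=\lim_jF(\gamma(r_j+t))$ does not depend on $t$. This holds for every invariant $F$.

By Weyl's theorem the complete contractions span the $O_{4n}$-invariant polynomials in $(R,\bar\nabla R,\dots,\bar\nabla^kR)$. Invariant polynomials separate the orbits of a compact group. So for all $t$ and $k$ there is a linear isometry $T_{c(0)}\bar M\to T_{c(t)}\bar M$ which preserves these tensors. By compactness of $O_{4n}$, for each $t$ there is one which works for all $k$. Since $\tilde M$ is complete, simply connected and analytic, it is the differential of an isometry of $\tilde M$ \cite[Chapter VI, Sections 6 and 7]{KN}.

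Hence a lift of $c$ lies in a single orbit of the isometry group of $\tilde M$. This Lie group is second countable and has an uncountable orbit, so its dimension is positive.
\end{proof}

The last step combines Bochner's formula with two theorems of Corlette. Let $\Gamma=\pi_1(\bar M)$ act irreducibly on a finite-dimensional real vector space $V$. Let ${\mathcal P}=GL(V)/O(V)$ be the symmetric space of inner products on $V$; its curvature operator is nonpositive. By \cite{C1} there is a $\Gamma$-equivariant harmonic map $\varphi:\tilde M\to{\mathcal P}$. By \cite[Section 3]{C2}, such a map satisfies $d^*(d\varphi\wedge\Omega)=0$ for every parallel form $\Omega$ on $\bar M$.

\begin{lm}\label{corlette}
If $\tilde M$ has a nonzero Killing field, then $\bar M$ is locally symmetric.
\end{lm}

\begin{proof}
Let $V\neq0$ be an irreducible $\Gamma$-submodule of the finite-dimensional space of Killing fields, and let $\varphi$ be as above. Let $\Omega$ be the fundamental four-form of $\bar M$. At a point, let $(H_{ij})$ be a scalar component of the Hessian $\nabla d\varphi$ in an orthonormal frame. It is symmetric and trace-free, and Corlette's identity reads
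$$\sum_{i,j}H_{ij}\,e^j\wedge\iota_{e_i}\Omega=0 .$$
Thus $H$ lies in the Lie algebra of the stabilizer of $\Omega$ in $GL_{4n}(\R)$. For $n\geq2$ this algebra is ${\mathfrak{sp}}_n\oplus{\mathfrak{sp}}_1$ \cite[Chapter 9]{Sa}, which consists of skew matrices. So $H=0$, and $\varphi$ is totally geodesic.

The pullback of the metric of ${\mathcal P}$ is parallel, and hence is a constant multiple of $g$ by irreducibility. If the constant is positive, then $\varphi$ is a homothetic totally geodesic immersion into a symmetric space, and $\bar M$ is locally symmetric.

Otherwise $\varphi$ is constant, and $V$ has a $\Gamma$-invariant inner product. For an orthonormal basis $K_1,\dots,K_m$ of $V$, the function $u=\sum_i|K_i|^2$ descends to $\bar M$. Bochner's formula gives
$$\tfrac12\,{\rm div}\,{\rm grad}\,u=\sum_i|\bar\nabla K_i|^2+4(n+2)u .$$
This is impossible at a maximum of $u$, where $u>0$.
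\end{proof}

Theorem \ref{compact} follows from Proposition \ref{killing} and Lemma \ref{corlette}.

\end{document}
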